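\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{babel}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Weak continuity of derivatives on fractals]{A Short Proof of the Weak Continuity of Derivatives on Sierpinski Gasket Type Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2000]{Primary 28A80.}

\keywords{p.c.f. fractals, Laplacian, normal derivative, Strichartz's derivatives, weak continuity}


\begin{abstract}
Cao and Qiu proved that, for a function in the domain of the Laplacian on a p.c.f. fractal, the normal derivatives decay at explicit rates near any vertex where the normal derivative vanishes. They also obtained boundedness and decay for the other derivatives of Strichartz. We give a short proof of these theorems, with the same hypotheses and the same rates. It consists of one inequality for rescaled functions, obtained by testing the Laplacian against a level set, and one scalar recursion that follows from it. The Green's function is not used, and no H\"older estimate is quoted.
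\end{abstract}
\maketitle

\section{Introduction}

Kigami's Laplacian on a post critically finite (p.c.f.) self-similar set comes with normal derivatives at the vertices of the approximating graphs; see the books [Ki1, S2]. In order to study Taylor approximations, Strichartz [S1] completed the normal derivative to a finite family of derivatives at each vertex, while Teplyaev [T] studied a gradient at generic points. Strichartz's derivatives do not depend continuously on the vertex, but they are small near a vertex where the normal derivative is zero. The precise form of this \textit{weak continuity} is due to Cao and Qiu [CQ], and our purpose is to give a simpler proof of it.

We work in the setting of [S1, CQ]. Let $K=\bigcup_{i=1}^NF_iK$ be a connected self-similar set generated by contractive similarities. For a word $w=w_1\cdots w_n$ of length $|w|=n$, put $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$ and call $F_wK$ an \textit{$n$-cell}. We assume that $K$ is p.c.f. with boundary $V_0=\{v_1,\dots,v_{N_0}\}$, $N_0\geq3$, so that
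\begin{equation}\label{pcf}
F_wK\cap F_{w'}K\subset F_wV_0\cap F_{w'}V_0\quad\text{whenever } w\neq w',\ |w|=|w'|.
\end{equation}
The points of the sets $V_n=\bigcup_{|w|=n}F_wV_0$ are the \textit{vertices}.

Fix a regular harmonic structure, with conductances $c_{il}=c_{li}>0$ and renormalization factors $r_i\in(0,1)$, and a self-similar probability measure $\mu$ with weights $\mu_i\in(0,1)$. Write $r_w$ and $\mu_w$ for the products of these numbers along $w$. The energy $\mathcal{E}$ is the limit of the graph energies
$$
\mathcal{E}_n(f,g)=\sum_{|w|=n}\sum_{i<l}r_w^{-1}c_{il}\big(f(F_wv_i)-f(F_wv_l)\big)\big(g(F_wv_i)-g(F_wv_l)\big).
$$
Let $\mathcal{H}_n$ be the space of continuous functions that are harmonic on every $n$-cell. A function $f\in dom(\mathcal{E})$ belongs to $dom(\Delta_\mu)$ if there is a continuous function $\Delta_\mu f$ such that
\begin{equation}\label{weak}
\mathcal{E}(f,\varphi)=-\int_K\varphi\,\Delta_\mu f\,d\mu\quad\text{for all }\varphi\in dom(\mathcal{E})\text{ with }\varphi|_{V_0}=0.
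\end{equation}

The derivatives are defined under the following assumptions of [S1].

\medskip
\textbf{Hypothesis 1.1.} \textit{(a) For $1\leq j\leq N_0$, $F_j$ is the only one of the mappings that fixes $v_j$. Two different $1$-cells have at most one common point.}

\textit{(b) For $1\leq j\leq N_0$, the matrix $M_j$ that sends $h|_{V_0}$ to $(h\circ F_j)|_{V_0}$, for $h$ harmonic, has a basis of real left eigenvectors $\beta_{j1},\dots,\beta_{jN_0}$. Their eigenvalues $\lambda_{jk}$ are real and nonzero, and are arranged so that $|\lambda_{j1}|\geq\cdots\geq|\lambda_{jN_0}|$.}
\medskip

As in [S1, CQ], a boundary point $v_j$ lies in no $1$-cell other than $F_jK$. (This is automatic for p.c.f. sets in the sense of [Ki1, Section 1.3].) We abbreviate $\beta_{jk}(f|_{V_0})$ to $\beta_{jk}f$. It is known [S1] that $\lambda_{j1}=1$, that $\lambda_{j2}=r_j>|\lambda_{j3}|$, and that one may take
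\begin{equation}\label{beta2}
\beta_{j2}f=\sum_{l\neq j}c_{jl}\big(f(v_j)-f(v_l)\big).
\end{equation}

Let $x$ be a vertex and let $n$ be the least integer with $x\in V_n$. We call a pair $(w,j)$ with $|w|=n$ and $x=F_wv_j$ an \textit{address} of $x$. A vertex with more than one address is a \textit{junction vertex}. The standard neighborhood $U_m(x)$ is the union of the cells $F_wF_j^mK$ over the addresses of $x$. These are exactly the $(n+m)$-cells that contain $x$.

\medskip
\textbf{Definition 1.2.} \textit{The derivatives of $f$ at $x$ are the limits
$$
d^w_{jk}f(x)=\lim_{m\to\infty}r_w^{-1}\lambda_{jk}^{-m}\beta_{jk}(f\circ F_w\circ F_j^m),
$$
where $(w,j)$ is an address of $x$ and $2\leq k\leq N_0$. We omit $w$ when it is empty. Those with $k=2$ are the normal derivatives. The function $f$ is differentiable at $x$ if all these limits exist and, when $x$ is a junction vertex, the normal derivatives at $x$ add up to zero.}
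\medskip

At a junction vertex, our pair $(w,j)$ is the pair written $(wj,j')$ in [CQ]. For $f\in dom(\Delta_\mu)$ we put
$$
\osc(f)=\max_{p,q\in V_0}|f(p)-f(q)|,\qquad \|f\|_*=\osc(f)+\|\Delta_\mu f\|_\infty .
$$
The letter $C$ stands for constants that depend only on the structures fixed above, and never on functions, vertices, words or $m$.

Strichartz [S1, Theorem 4.3] proved that normal derivatives are bounded, and established their weak continuity for harmonic functions. The following three theorems are Theorems 1.4, 1.5 and 1.6 of [CQ], with the dependence of the constants made explicit. The first is the main one.

\medskip
\textbf{Theorem 1.3.} \textit{Let $f\in dom(\Delta_\mu)$. All normal derivatives of $f$ exist and are at most $C\|f\|_*$ in absolute value. Suppose that $d^w_{j2}f(x)=0$ for an address $(w,j)$ of a vertex $x$. Then for $m\geq1$, every vertex $y\in F_wF_j^mK\setminus\{x\}$ and every address $(u,i)$ of $y$,}
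\begin{equation}\label{main}
|d^u_{i2}f(y)|\leq C\|f\|_*\cdot
\begin{cases}
\mu_j^m, &\text{if } r_j\mu_j>|\lambda_{j3}|,\\
m\mu_j^m, &\text{if } r_j\mu_j=|\lambda_{j3}|,\\
(|\lambda_{j3}|/r_j)^m, &\text{if } r_j\mu_j<|\lambda_{j3}|.
\end{cases}
\end{equation}

\medskip
\textbf{Theorem 1.4.} \textit{Suppose that either}

\textit{(a) $f$ is harmonic, or}

\textit{(b) $f\in dom(\Delta_\mu)$ and $r_i\mu_i<|\lambda_{iN_0}|$ for $1\leq i\leq N_0$.}

\noindent\textit{Then $f$ is differentiable at every vertex, and all its derivatives are at most $C\|f\|_*$ in absolute value.}

\medskip
\textbf{Theorem 1.5.} \textit{Assume (a) or (b) of Theorem 1.4, and suppose that $d^w_{j2}f(x)=0$ for an address $(w,j)$ of a vertex $x$. Then for $m\geq1$, every vertex $y\in F_wF_j^mK\setminus\{x\}$ and every address $(u,i)$ of $y$,}
$$
|d^u_{ik}f(y)|\leq C\|f\|_*(|\lambda_{j3}|/r_j)^m,\qquad 2\leq k\leq N_0.
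$$

If all the normal derivatives at $x$ vanish, these estimates apply to each of the cells that make up $U_m(x)$, and \eqref{main} holds trivially at $y=x$ as well.

The proof in [CQ] starts from a H\"older estimate assembled from the appendices of [S1] and [T]. It expands the Green's function over all cells, identifies a series of differentiated kernels with a harmonic function, and splits $f$ into four parts that are estimated separately. The splitting is then revisited for the other derivatives. Here we follow instead the size $\|f_w\|_*$ of the rescaled functions $f_w=r_w^{-1}f\circ F_w$. The only analytic estimate is
$$
\|f_w\|_*\leq C\|f\|_*,
$$
which takes a few lines to prove from \eqref{weak}. Applied to $f$ minus its harmonic part, it gives a recursion for the numbers $\beta_{jk}f_{j^m}$, and the recursion yields both the existence of the derivatives and the three rates. Applied once more, it carries these rates from the corners of a cell to all the vertices inside.

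Several ingredients come from earlier work. The inequality above is a form of the known H\"older estimate; see also [Ki2] for general resistance forms. Its proof uses the principle that the current in one edge of a network is at most the total current. Teplyaev [T, Lemma A.1] used this principle for harmonic functions with boundary values $0$ and $1$, and [GS] has a recent account by level sets. We apply the argument directly to $f$. Comparing consecutive scales and summing the errors is a standard way to construct derivatives [S1, T, RS], and our recursion is an inequality version of the kernel identity (4.2) in [CQ]. For harmonic functions, [CQ, Lemma 3.2] already deduces decay from boundedness by scaling. On the Sierpinski gasket, the faster decay of $f-f(x)$ at a vertex with zero normal derivative goes back to [BST]. What is new here is the reduction of all three theorems to the single inequality above.

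Section 2 contains the inequality and the recursion. Theorem 1.3 is proved in Section 3, and Theorems 1.4 and 1.5 in Section 4. We do not discuss the results of [CQ] on weak tangents.

\section{Basic results on the rescaled functions}

In this section we prove the two lemmas on which everything rests. We use two textbook facts [Ki1, Chapter 3; S2, Chapters 1, 2 and 4].

First, a function on $V_n$ has a unique extension $\varphi\in\mathcal{H}_n$. This extension takes its maximum and minimum on $V_n$, and
\begin{equation}\label{spline}
\mathcal{E}(f,\varphi)=\mathcal{E}_n(f,\varphi)\quad\text{for all } f\in dom(\mathcal{E}).
\end{equation}
Second, if $f\in dom(\Delta_\mu)$, then $f_w=r_w^{-1}f\circ F_w$ is in $dom(\Delta_\mu)$ and
\begin{equation}\label{scale}
\Delta_\mu f_w=\mu_w(\Delta_\mu f)\circ F_w .
\end{equation}

Write $j^n$ for the word made of $n$ letters $j$, and put $\theta_{jk}=\lambda_{jk}/r_j$, so that $\theta_{j2}=1$. The definitions give $(f_w)_\tau=f_{w\tau}$ and
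\begin{equation}\label{der}
d^w_{jk}f(x)=d_{jk}f_w(v_j),\qquad d_{jk}f(v_j)=\lim_{n\to\infty}\theta_{jk}^{-n}\beta_{jk}f_{j^n}.
\end{equation}
Since $M_j$ fixes the constants and $\lambda_{jk}\neq1$ for $k\geq2$, the $N_0-1$ independent functionals $\beta_{jk}$, $k\geq2$, vanish on the constants. They are therefore coordinates on the space of functions on $V_0$ modulo constants, and
\begin{equation}\label{norm}
C^{-1}\osc(f)\leq\max_{k\geq2}|\beta_{jk}f|\leq C\osc(f).
\end{equation}

\medskip
\textbf{Lemma 2.1.} \textit{For every $f\in dom(\Delta_\mu)$ and every word $w$, we have $\|f_w\|_*\leq C\|f\|_*$.}

\medskip
\textit{Proof.} By \eqref{scale} it is enough to bound $\osc(f_w)$, which we may assume to be positive. Let $n=|w|$, and choose $a,b$ with $\osc(f_w)=f_w(v_a)-f_w(v_b)$. Let $\varphi\in\mathcal{H}_n$ be equal to $1$ on the level set
$$
\{z\in V_n: f(z)\geq f(F_wv_a)\}
$$
and to $0$ on the rest of $V_n$. Let $h$ be the harmonic function with $h=\varphi$ on $V_0$. Both $\varphi$ and $h$ take values in $[0,1]$.

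On $V_n$, $\varphi$ is a nondecreasing function of $f$, so every term of the sum $\mathcal{E}_n(f,\varphi)$ is nonnegative. The term of the edge from $F_wv_a$ to $F_wv_b$ equals $c_{ab}\osc(f_w)$. Hence, by \eqref{spline} and \eqref{weak},
$$
\begin{aligned}
c_{ab}\osc(f_w)&\leq\mathcal{E}_n(f,\varphi)=\mathcal{E}(f,h)+\mathcal{E}(f,\varphi-h)\\
&=\mathcal{E}_0(f,h)-\int_K(\varphi-h)\Delta_\mu f\,d\mu
\leq\Big(\sum_{i<l}c_{il}\Big)\osc(f)+\|\Delta_\mu f\|_\infty.\quad\Box
\end{aligned}
$$

\medskip
\textbf{Lemma 2.2.} \textit{Let $f\in dom(\Delta_\mu)$, $1\leq j\leq N_0$ and $2\leq k\leq N_0$.}

\textit{(a) For all $n\geq0$,}
$$
|\beta_{jk}f_{j^{n+1}}-\theta_{jk}\beta_{jk}f_{j^n}|\leq C\mu_j^n\|\Delta_\mu f\|_\infty .
$$

\textit{(b) Suppose that $r_j\mu_j<|\lambda_{jk}|$, which is always true for $k=2$, or that $f$ is harmonic. Then $d_{jk}f(v_j)$ exists, and}
$$
|d_{jk}f(v_j)-\beta_{jk}f|\leq C\|\Delta_\mu f\|_\infty .
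$$

\textit{Proof.} (a) Write $f_{j^n}=h+g$, with $h$ harmonic and $g=0$ on $V_0$. Then $\|g\|_*\leq\mu_j^n\|\Delta_\mu f\|_\infty$ by \eqref{scale}. Also $\beta_{jk}h_j=\theta_{jk}\beta_{jk}h=\theta_{jk}\beta_{jk}f_{j^n}$, because $\beta_{jk}$ is an eigenvector of $M_j$. So the left side in (a) is $|\beta_{jk}g_j|$, which is at most $C\|g\|_*$ by \eqref{norm} and Lemma 2.1.

(b) By (a), consecutive terms of the sequence $\theta_{jk}^{-n}\beta_{jk}f_{j^n}$ in \eqref{der} differ by at most $C(\mu_j/|\theta_{jk}|)^n\|\Delta_\mu f\|_\infty$. These bounds form a convergent geometric series in the first case and vanish in the second. Sum them over $n\geq0$. $\Box$

\section{Boundedness and decay of normal derivatives}

We now prove Theorem 1.3. The first lemma bounds a derivative by the size of $f$ on a surrounding cell. We state it for all $k$, since it will serve in Section 4 too.

\medskip
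\textbf{Lemma 3.1.} \textit{Let $f\in dom(\Delta_\mu)$ and let $(u,i)$ be an address of a vertex $y$. Suppose that $r_i\mu_i<|\lambda_{ik}|$ or that $f$ is harmonic. Then $d^u_{ik}f(y)$ exists and $|d^u_{ik}f(y)|\leq C\|f\|_*$. If moreover $y\in F_wF_j^mK\setminus\{F_wv_j\}$, with $j\leq N_0$ and $m\geq1$, then}
$$
|d^u_{ik}f(y)|\leq C\|f_{wj^{m-1}}\|_* .
$$

\textit{Proof.} Lemma 2.2(b), applied to $f_u$, shows that the derivative exists and is bounded by $C\|f_u\|_*$. By Lemma 2.1, it is then bounded by $C\|f_\tau\|_*$ for every initial segment $\tau$ of $u$. The empty segment gives the first claim.

For the second, take $\tau=wj^{m-1}$. Since $F_jK\cap V_0=\{v_j\}$, we have $y\in F_\tau K\setminus F_\tau V_0$. By \eqref{pcf}, $y$ lies in no other cell of level $|\tau|$, and so $y\notin V_{|\tau|}$. Thus $u$ is longer than $\tau$ and begins with $\tau$. $\Box$

\medskip
It remains to see how fast the rescaled functions decay at a vertex with zero normal derivative. Put
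$$
\theta_j=|\lambda_{j3}|/r_j,\qquad \rho_j(m)=\sum_{n=0}^m\theta_j^{m-n}\mu_j^n .
$$
Note that $\rho_j(m)\geq\max\{\theta_j,\mu_j\}^m$ and $\rho_j(m-1)\leq\mu_j^{-1}\rho_j(m)$.

\medskip
\textbf{Lemma 3.2.} \textit{If $f\in dom(\Delta_\mu)$ and $d_{j2}f(v_j)=0$, then for all $m\geq0$,}
$$
\|f_{j^m}\|_*\leq C\big(\theta_j^m\osc(f)+\rho_j(m)\|\Delta_\mu f\|_\infty\big)\leq C\rho_j(m)\|f\|_* .
$$

\textit{Proof.} By \eqref{scale}, $\|\Delta_\mu f_{j^m}\|_\infty\leq\mu_j^m\|\Delta_\mu f\|_\infty$. Since $\theta_{j2}=1$, \eqref{der} gives $d_{j2}f_{j^m}(v_j)=d_{j2}f(v_j)=0$. So Lemma 2.2(b), applied to $f_{j^m}$, yields
$$
|\beta_{j2}f_{j^m}|\leq C\mu_j^m\|\Delta_\mu f\|_\infty .
$$
For $k\geq3$ we have $|\theta_{jk}|\leq\theta_j$, and iterating Lemma 2.2(a) yields
$$
|\beta_{jk}f_{j^m}|\leq\theta_j^m|\beta_{jk}f|+C\|\Delta_\mu f\|_\infty\sum_{n=0}^{m-1}\theta_j^{m-1-n}\mu_j^n .
$$
The last sum is at most $\mu_j^{-1}\rho_j(m)$. Now apply \eqref{norm}. $\Box$

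\medskip
\textit{Proof of Theorem 1.3.} Lemma 3.1 always applies when $k=2$, and it gives existence and boundedness. If $d^w_{j2}f(x)=0$, then $d_{j2}f_w(v_j)=0$. Using Lemma 3.1, then Lemma 3.2 for $f_w$, and then Lemma 2.1, we get
\begin{equation}\label{chain}
|d^u_{i2}f(y)|\leq C\|f_{wj^{m-1}}\|_*\leq C\rho_j(m-1)\|f_w\|_*\leq C\rho_j(m)\|f\|_* .
\end{equation}
If $\theta_j=\mu_j$, then $\rho_j(m)=(m+1)\mu_j^m$. Otherwise $\rho_j(m)\leq C\max\{\theta_j,\mu_j\}^m$. These are the three cases of \eqref{main}. $\Box$

\medskip
\textit{Remark 1.} The proof of Theorem 1.3 never divides by $\lambda_{jk}$ for $k\geq3$, so these eigenvalues may be zero. For instance, the theorem holds on the Vicsek set with its standard energy and measure, which Hypothesis 1.1 excludes. There $M_j$ is diagonalizable with eigenvalues $1,\frac13,0,0$, and $\mu_j=\frac15$, so the rate is $5^{-m}$.

\medskip
\textit{Remark 2.} For examples concerning the sharpness of \eqref{main}, we refer to [CQ, Section 3].

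\section{Boundedness and decay of other derivatives}

Theorems 1.4 and 1.5 follow from the same lemmas, with no further estimate.

\medskip
\textit{Proof of Theorem 1.4.} Under either hypothesis, Lemma 3.1 applies for all $i$ and $k$. So all the derivatives exist and are bounded by $C\|f\|_*$.

Let $x$ be a junction vertex whose addresses have length $n$. Let $\psi\in\mathcal{H}_{n+m}$ be $1$ at $x$ and $0$ on the rest of $V_{n+m}$. By \eqref{beta2}, \eqref{spline} and \eqref{weak},
$$
\sum_{(w,j)}\beta_{j2}f_{wj^m}=\mathcal{E}_{n+m}(f,\psi)=-\int_{U_m(x)}\psi\,\Delta_\mu f\,d\mu ,
$$
where the sum runs over the addresses of $x$. As $m\to\infty$, the left side tends to the sum of the normal derivatives at $x$, and the right side tends to $0$. $\Box$

\medskip
\textit{Proof of Theorem 1.5.} By Lemma 3.1, and Lemma 3.2 for $f_w$,
$$
|d^u_{ik}f(y)|\leq C\big(\theta_j^{m-1}\osc(f_w)+\rho_j(m-1)\|\Delta_\mu f_w\|_\infty\big).
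$$
In case (a) the second term is zero. In case (b) we have $\mu_j<\theta_j$, so $\rho_j(m-1)\leq C\theta_j^{m-1}$. In both cases Lemma 2.1 gives the bound $C\theta_j^m\|f\|_*$. $\Box$

\medskip
\textit{Remark.} Condition (b) fails on the Sierpinski gasket. In symmetric situations it can be traded for a H\"older condition on $\Delta_\mu f$ (see [S1] and [CQ, Section 4, Remark 1]), and this variant also follows from the recursion. Suppose that $N_0=3$, and that for each $j\leq3$ there is a symmetry $\sigma_j$ of $K$ that preserves $\mathcal{E}$ and $\mu$, commutes with $F_j$, and exchanges the two boundary points other than $v_j$. Suppose that $\Delta_\mu f$ varies by at most $c\gamma^n$ on each $n$-cell, where $0<\gamma\leq1$ and $\mu_j\gamma<\theta_j$ for all $j\leq3$.

The functional $L(f)=\beta_{j3}f_j-\theta_{j3}\beta_{j3}f$ changes sign under $\sigma_j$. So Lemma 2.2(a) with $n=0$ gives
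$$
2|L(f)|=|L(f-f\circ\sigma_j)|\leq C\big(\max_K\Delta_\mu f-\min_K\Delta_\mu f\big).
$$
Applying this to $f_{uj^n}$, we see that for $f_u$ and $k=3$ the error in Lemma 2.2(a) improves to $Cc\mu_u(\mu_j\gamma)^n$. Summing as before, we find that $d^u_{i3}f(y)$ exists and is bounded by $C(\|f_u\|_*+c\mu_u)$, and that the bound in Lemma 3.2 becomes $O(\theta_j^m+\mu_j^m)$. Hence all the derivatives are bounded. If $d^w_{j2}f(x)=0$, they are $O(\theta_j^m+\mu_j^m)$ on $F_wF_j^mK\setminus\{x\}$, because there $u$ begins with $wj^{m-1}$.

This is the rate of Theorem 1.5 whenever $\mu_j\leq\theta_j$, as on the Sierpinski gasket. When $\mu_j>\theta_j$, as on the level $3$ gasket, the term $\mu_j^m$ has to be kept, although the remark in [CQ] omits it. Indeed, if $\Delta_\mu f=1$ and $d_{j2}f(v_j)=0$, then by the Gauss-Green formula the normal derivatives at the other two corners of $F_j^mK$ add up to $\mu_j^m$.

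\end{document}
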